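\documentclass[11pt,a4paper]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{assumptionu}{Assumption U}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Post}{\Delta(\Omega)}
\newcommand{\Feas}{\mathcal{F}}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\conv}{conv}

\title{Constrained Information Design: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from first principles, of the theorem of
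\citet{DS} that the value of an information design problem with finitely many
equality and inequality constraints is the concave hull of a modified objective.
As in the original, the objective and the constraints are merely measurable and
the designer may choose any Borel distribution over posteriors. The proof splits
a distribution in two and projects along the line joining the two conditional
means. It uses no separating hyperplane, no topology, and no form of
Carath\'eodory's theorem. We also derive, with self-contained proofs, the bound on
the number of posteriors and the validity of the Lagrangian approach.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note proves the main theorem of constrained information design using only the
definition of convexity and the basic properties of expectations. A designer
chooses a distribution over posteriors that averages to the prior, as in
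\citet{KG}, and must also meet constraints on the expectations of finitely many
functions of the posterior. \citet[Theorem 3.1]{DS} show that the designer's value
is the concave hull of a function with one extra argument per constraint. Their
proof has three parts:
\begin{enumerate}
\item a reduction to distributions with finite support, by the theorem of
\citet{RW} and Carath\'eodory's theorem;
\item a lemma that identifies the parameters at which the program is feasible;
\item two $\varepsilon$-arguments, one for each inequality, based on a formula for
the concave hull from \citet[Corollary 17.1.5]{Rock}.
\end{enumerate}
The difficulty lies in the first part. It is tempting to replace it by an
approximation with finitely supported distributions, but that proves too little.

\begin{example}[Approximation is not enough]\label{ex:main}
There are two equally likely states, and $\mu\in[0,1]$ is the posterior probability
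of the second. The designer earns $f(\mu)=1$ if $\mu\neq1/2$ and $f(1/2)=0$. She must
satisfy $\Ex[g(\mu)]\geq\gamma$, where $g(\mu)=-(\mu-1/2)^2$. At $\gamma=0$ she can
disclose nothing, and her value is $0$. At every $\gamma<0$ she can split the prior
into two nearby posteriors, and her value is $1$.
\end{example}

An argument that meets the constraints only in the limit cannot tell these two
values apart. What is needed is an exact statement: the mean of a random vector
with values in a convex subset of $\R^d$ lies in that set, \emph{even if the set is
not closed}. The usual proofs obtain this from a hyperplane theorem for
non-closed convex sets, followed by an induction on the dimension.

We show that the induction works without the hyperplane theorem. Split the
distribution according to whether one coordinate is above its mean. The two
conditional means and the overall mean lie on a line, and projecting along that
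line lowers the dimension. By induction, the convex set meets the line on both
sides of the overall mean, and so contains it. This is Lemma~\ref{lem:mean}.
Applying it once, to the convex hull of the hypograph of the modified objective,
gives Theorem~\ref{thm:main}. The entire proof consists of that lemma and the two
paragraphs after it.

The remaining results show that the other two general conclusions of \citet{DS} also
need no outside input. Corollary~\ref{cor:bound} bounds the number of posteriors by the
number of states plus the number of constraints. Theorem~\ref{thm:lagrange} covers
their results on duality and on the existence of a multiplier. We do not revisit
their refinements of the bound or their applications.

\paragraph{Related Literature:} The theorems proved here are due to \citet{DS}, who
build on the treatment by \citet{LT} of one inequality constraint and finitely
supported distributions. The modified objective, and the device of subtracting a
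constraint's slack at every posterior, come from these two papers. \citet{Zhong}
obtains a larger support bound and a Lagrangian method for continuous functions.
\citet{BTZ} reprove the sharp bound for continuous constraints and an
upper-semicontinuous objective, using Bauer's maximum principle. As in our
argument, they first reach a support of exponential size and then prune it.

The statement of Lemma~\ref{lem:mean} is classical \citep{Richter,RW}. The shortest
earlier route to Theorem~\ref{thm:main} at full strength that we know of goes
through its hyperplane proof, for which see \citet{Ferguson} or \citet{BT}. The
recent treatment of optimization under moment constraints by \citet{HKW} likewise takes
Richter's theorem as an input. With the hyperplane theorem granted for free, the
hyperplane proof of the lemma is about as long as ours. The saving is that theorem
itself, together with the facts on closures, relative interiors, or compactness
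from which it is derived.

Our contribution is the proof of Lemma~\ref{lem:mean}, which we have not found
elsewhere, and the direct passage from it to the theorem. Its two moves have
relatives in the theory of finite systems of inequalities: sorting by the sign of a
coordinate appears in Fourier--Motzkin elimination, and projecting along a vector
appears in inductive proofs of Farkas' lemma \citep{Gale}. The auxiliary arguments
are standard. Corollary~\ref{cor:bound} uses the exchange step from the proof of
Carath\'eodory's theorem, and Lemma~\ref{lem:price} is the extension step from the
proof of the Hahn--Banach theorem. Both are written out in full.

\section{The design problem}\label{sec:model}

\paragraph{Primitives} There are $N$ states, collected in $\Omega$, and
$\Post\subset\R^N$ is the simplex of beliefs. The objective $f:\Post\to\R$ and the
constraint map $g=(g_I,g_E):\Post\to\R^I\times\R^E$ are Borel measurable, with
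$I,E\geq0$. We write $\gamma=(\gamma_I,\gamma_E)$ for vectors in $\R^{I+E}$, read
vector inequalities coordinate by coordinate, and let $\delta_\mu$ be the point mass
at $\mu$.

\paragraph{The program:} For $(\mu_0,\gamma)\in\R^{N+I+E}$, the designer's value is
\begin{equation}\tag{CID}\label{eq:cid}
V(\mu_0,\gamma)=\sup\Big\{\Ex_\tau[f]\;:\;\Ex_\tau[\mu]=\mu_0,\ \
\Ex_\tau[g_I]\geq\gamma_I,\ \ \Ex_\tau[g_E]=\gamma_E\Big\},
\end{equation}
where $\tau$ ranges over the Borel probability measures on $\Post$ for which these
expectations are defined, and $\sup\emptyset=-\infty$.\footnote{We allow infinite
expectations. If one admits only those $\tau$ under which $f$ and $g$ are
integrable, every statement and proof below stands, and the truncation in the proof
of Theorem~\ref{thm:main} can be skipped.} Let $\Feas$ be the set of
$(\mu_0,\gamma)$ at which some $\tau$ satisfies the three constraints.

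\begin{definition}[Concave hull]\label{def:cav}
The hypograph of $h:\R^d\to\R\cup\{-\infty\}$ is the set of $(x,y)\in\R^{d+1}$ with
$y\leq h(x)$. The concave hull $\cav h(x)$ is the supremum of all $y$ such that
$(x,y)$ is a finite convex combination of points of the hypograph.
\end{definition}
Functions on $\Post$ are set to $-\infty$ elsewhere. For such a function $h$, the
definition says that $\cav h(\mu_0)$ is the supremum of $\Ex_\tau[h]$ over
\emph{finitely supported} $\tau$ with mean $\mu_0$.

\paragraph{Assumptions:} Measurability is the only standing assumption. The
following condition is used only in the last part of Theorem~\ref{thm:lagrange}.
\begin{assumptionu}
The function $f$ and the coordinates of $g_I$ are upper-semicontinuous, and $g_E$ is
continuous.
\end{assumptionu}

\section{Main results}\label{sec:main}

\paragraph{The modified objective:} Define $f^g:\R^{N+I+E}\to\R\cup\{-\infty\}$ by
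\[
f^g(\mu,\gamma)=
\begin{cases}
f(\mu)&\text{if }\mu\in\Post,\ g_I(\mu)\geq\gamma_I,\text{ and }g_E(\mu)=\gamma_E,\\
-\infty&\text{otherwise.}
\end{cases}
\]
This is the payoff of a designer who must meet the constraints without disclosing
anything.

\begin{theorem}[\citealp{DS}]\label{thm:main}
For every $(\mu_0,\gamma)\in\R^{N+I+E}$,
\[
V(\mu_0,\gamma)=\cav f^g(\mu_0,\gamma).
\]
\end{theorem}

The proof, in Appendix~\ref{app:proofs}, compares two sets. Say that $\tau$
\emph{secures} the point $(\mu_0,\gamma,y)\in\R^{N+I+E+1}$ if it satisfies the
constraints of \eqref{eq:cid} and $\Ex_\tau[f]\geq y$. Let $A$ be the set of points
secured by some distribution, and let $H$ be the set of points secured by a point
mass. Then $V(\mu_0,\gamma)=\sup\{y:(\mu_0,\gamma,y)\in A\}$, while $H$ is the
hypograph of $f^g$. The theorem therefore follows from the identity
\begin{equation}\label{eq:identity}
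A=\conv H.
\end{equation}
Feasible and infeasible parameters, and finite and infinite values, are all covered
by \eqref{eq:identity} at once. To prove it, we write each point of $A$ as the mean
of a random point of $H$ and then split and project.

\begin{example}[Example~\ref{ex:main} continued]
The uniform distribution on $[0,1]$ secures $(1/2,-1/12,1)$, which is the mean of the
random point $(\mu,g(\mu),f(\mu))$ of $H$. Conditional on $\mu>1/2$ and on
$\mu\leq1/2$, the means are $(3/4,-1/12,1)$ and $(1/4,-1/12,1)$. We do not need to
know whether these two points belong to $\conv H$. It is enough that the line through
them meets $\conv H$ somewhere on each side of $\mu=1/2$. That is a question about
the two remaining coordinates, which the induction answers. Here the line meets $H$
itself at $\mu=1/2\pm1/\sqrt{12}$, and an even split between these two posteriors
does as well as the uniform distribution.
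\end{example}

\paragraph{How many posteriors are needed:} By \eqref{eq:identity}, finitely many
posteriors suffice to secure any point of $A$. A linear dependence among them lets us
discard the surplus.

\begin{cor}\label{cor:bound}
Every point of $A$ is secured by a distribution with at most $N+I+E$ posteriors in
its support. In particular, if $V(\mu_0,\gamma)$ is finite and attained, it is
attained by such a distribution.
\end{cor}

\subsection{The Lagrangian approach}

Fix $(\mu_0,\gamma)\in\Feas$. Let $T=\R^I_+\times\R^E$ be the set of multipliers, and
for $t\in T$ let
\[
D(t)=\cav(f+t\cdot g)(\mu_0)-t\cdot\gamma .
\]

\begin{theorem}[\citealp{DS}]\label{thm:lagrange}
The following hold.
\begin{enumerate}
\item[(i)] $V(\mu_0,\gamma)\leq D(t)$ for every $t\in T$.
\item[(ii)] If $(\mu_0,\gamma')\in\Feas$ for all $\gamma'$ near $\gamma$, then
$V(\mu_0,\gamma)=D(t^*)$ for some $t^*\in T$.
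\item[(iii)] Under Assumption U, the value $V(\mu_0,\gamma)$ is attained and equals
$\inf_{t\in T}D(t)$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds when $(\mu_0,\gamma)$ is interior to $\Feas$. It also
holds under the Slater condition of \citet{DS}, which asks that the constraints be
met at an interior point of the set of vectors $\Ex_\tau[(f,g)]$ with
$\Ex_\tau[\mu]=\mu_0$: moving that point slightly meets any nearby constraint levels.
Hence Theorem~\ref{thm:lagrange} contains their Theorems 3.2 and 3.3. Some hypothesis
is needed for equality, since in Example~\ref{ex:main} with $\gamma=0$ the value is
$0$ while $D(t)=1$ for all $t\geq0$.

\appendix
\section{Proofs of Section~\ref{sec:main}}\label{app:proofs}

\paragraph{Concavification:} The set $K$ in the next lemma need not be closed,
bounded, or measurable.

\begin{lemma}[Means stay in convex sets]\label{lem:mean}
If $K\subseteq\R^d$ is convex and $X$ is an integrable random vector with values in
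$K$, then $\Ex[X]\in K$.
\end{lemma}

\begin{proof}
Translate so that $\Ex[X]=0$, and use induction on $d$. If $X=0$ almost surely, as is
the case when $d=0$, then $0\in K$. Otherwise some coordinate, say $X_1$, is not
almost surely zero. Since its mean is zero, the events $\{X_1>0\}$ and $\{X_1\leq0\}$
both have positive probability. Put
\[
m=\Ex\big[X\,\mathbf 1_{\{X_1>0\}}\big]=-\Ex\big[X\,\mathbf 1_{\{X_1\leq0\}}\big],
\qquad\text{so that } m_1>0,
\]
and let $\pi:\R^d\to\R^{d-1}$ be a linear map whose kernel is the line $\R m$.

Conditional on either event, $\pi X$ has mean zero. On the first event it takes
values in the convex set $\pi(K\cap\{x_1>0\})$, and on the second in the convex set
$\pi(K\cap\{x_1\leq0\})$. By induction, both sets contain $0$. That is, $K$ contains
points $am$ and $bm$ with $a>0\geq b$. The segment joining them contains $0$, so
$0\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
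We prove \eqref{eq:identity}. If $\delta_{\mu_j}$ secures the point $p_j\in H$ for
$j=1,\dots,M$, then a convex combination $\sum_j\lambda_jp_j$ is secured by
$\sum_j\lambda_j\delta_{\mu_j}$. Hence $\conv H\subseteq A$.

Conversely, let $\tau$ secure $(\mu_0,\gamma,y)$. Whenever $\Ex_\tau[h]\geq c$ for a
real number $c$, there is an integrable $\tilde h\leq h$ with mean exactly $c$, namely
$\tilde h=h-(\Ex_\tau[h]-c)$. (If $\Ex_\tau[h]=+\infty$, first replace $h$ by
$\min\{h,n\}$, whose mean is finite and, by monotone convergence, at least $c$ for
large $n$.) Lower $f$ and each coordinate of $g_I$ in this way, to obtain $\tilde f$
and $\tilde g_I$ with means $y$ and $\gamma_I$. Then
\[
X(\mu)=\big(\mu,\ \tilde g_I(\mu),\ g_E(\mu),\ \tilde f(\mu)\big)
\]
lies in $H$ for every $\mu$, and its mean under $\tau$ is $(\mu_0,\gamma,y)$.
Lemma~\ref{lem:mean} with $K=\conv H$ gives $(\mu_0,\gamma,y)\in\conv H$.
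\end{proof}

\paragraph{The support bound:} The two paragraphs above also show that each point of
$A$ is secured by a finitely supported distribution.

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
Let $\sum_{j=1}^M\lambda_j\delta_{\mu_j}$ secure the given point, with $M$ as small
as possible. Suppose that $M>N+I+E$. Then $\sum_jc_j\,(\mu_j,g(\mu_j))=0$ for some
$c\neq0$. Replacing $c$ by $-c$ if necessary, we may assume that
$\sum_jc_jf(\mu_j)\geq0$. Adding up the first $N$ coordinates gives $\sum_jc_j=0$, so
some $c_j$ is negative. Let $s=\min\{\lambda_j/|c_j|:c_j<0\}$. The weights
$\lambda_j+sc_j$ are nonnegative and sum to one. They leave the means of $\mu$ and
$g$ unchanged and do not lower the mean of $f$, so they secure the same point. One
of them is zero, which contradicts the choice of $M$.
\end{proof}

\paragraph{Multipliers:} We choose the multipliers one constraint at a time. This
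part is not used in the proofs above.

\begin{lemma}[Pricing the constraints]\label{lem:price}
Let $S\subseteq\R^k\times\R$ be a convex set whose projection on $\R^k$ contains a
neighborhood of $0$. Let $c\in\R$ be such that $y\leq c$ whenever $(0,y)\in S$. Then
there is $t\in\R^k$ with $y+t\cdot z\leq c$ for all $(z,y)\in S$.
\end{lemma}

\begin{proof}
Translate so that $c=0$, and use induction on $k$, the case $k=0$ being trivial. Let
$e_k$ be the last unit vector. The set $S$ contains points $(se_k,y)$ with $s>0$ and
points $(s'e_k,y')$ with $s'<0$. The segment joining any two such points meets
$\{z=0\}$ at height $(sy'-s'y)/(s-s')$. This height is at most $0$, so
$-y'/s'\leq-y/s$. Choose $t_k\in\R$ between the supremum of the left side and the
infimum of the right side. Then $y+t_ks\leq0$ for all $(se_k,y)\in S$, whatever the
sign of $s$. The image of $S$ under $(z,y)\mapsto(z_1,\dots,z_{k-1},\,y+t_kz_k)$
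therefore satisfies the hypotheses in dimension $k-1$, and induction supplies
$t_1,\dots,t_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagrange}]
Write $V=V(\mu_0,\gamma)$ and $S=\{(z,y):(\mu_0,\gamma+z,y)\in A\}$. By
\eqref{eq:identity}, $S$ is convex, and $V=\sup\{y:(0,y)\in S\}$.
Corollary~\ref{cor:bound} with the objective $0$ shows that the constraints can be
met with finite support whenever they can be met at all. So the projection of $S$ on
$\R^{I+E}$ is $\{z:(\mu_0,\gamma+z)\in\Feas\}$, and in particular $V>-\infty$.

The points of $S$ are obtained from the points $(\Ex_\tau[g]-\gamma,\Ex_\tau[f])$,
with $\tau$ finitely supported and of mean $\mu_0$, by lowering the first $I$
coordinates and the last one by arbitrary nonnegative amounts. By
Definition~\ref{def:cav}, it follows that
\begin{equation}\label{eq:support}
\sup_{(z,y)\in S}\,(y+t\cdot z)=
\begin{cases}D(t)&\text{if }t\in T,\\ +\infty&\text{otherwise.}\end{cases}
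\end{equation}

\emph{Part (i).} Restrict the supremum in \eqref{eq:support} to $z=0$.

\emph{Part (ii).} If $V=+\infty$, then $t^*=0$ works by (i). Otherwise apply
Lemma~\ref{lem:price} with $c=V$. By \eqref{eq:support}, the resulting vector $t^*$
lies in $T$ and satisfies $D(t^*)\leq V$.

\emph{Part (iii).} We first show that $A$ is closed. Let $p^n\in A$ converge to $p$.
By Corollary~\ref{cor:bound}, $p^n$ is secured by some
$\sum_{j=1}^{N+I+E}\lambda^n_j\delta_{\mu^n_j}$, where zero weights are allowed. Along
a subsequence, $\lambda^n_j\to\lambda_j$ and $\mu^n_j\to\mu_j$ for every $j$. For any
real-valued upper-semicontinuous $h$,
\[
\limsup_n\sum_j\lambda^n_jh(\mu^n_j)\leq\sum_j\lambda_jh(\mu_j).
\]
Applying this to $f$ and to the coordinates of $g_I$, $g_E$, and $-g_E$ shows that
$\sum_j\lambda_j\delta_{\mu_j}$ secures $p$. Thus $A$ and $S$ are closed. Since $f$ is
bounded above on the compact set $\Post$, the value $V$ is finite and attained.

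Now fix a real $c>V$. As $(0,c)\notin S$, there is $\varepsilon>0$ such that
$(z,c)\notin S$ whenever $|z|\leq\varepsilon$. Hence $y<c$ for all $(z,y)\in S$ with
$|z|\leq\varepsilon$. Lemma~\ref{lem:price} then applies to the convex set
$\{(z+u,y):(z,y)\in S,\ |u|\leq\varepsilon\}$, which contains $S$. By
\eqref{eq:support}, it yields $t\in T$ with $D(t)\leq c$. Since $c>V$ was arbitrary,
(i) gives $\inf_{t\in T}D(t)=V$.
\end{proof}

\end{document}
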